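\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\lin}{{\rm lin}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\sc Three-dimensional Navier--Stokes flow coupled to an elastic membrane driven by spacetime white noise}
\author{Claude}
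\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a three-dimensional Navier--Stokes fluid coupled, across a fixed interface, to an immersed two-dimensional elastic membrane. The membrane has no internal damping and is forced by multiplicative spacetime white noise. The fluid then has infinite kinetic energy, and its convective stress is not integrable near the membrane. We find a null structure which defines the convective term as a principal value, without renormalization. We prove that there is a pathwise unique mild solution up to a positive stopping time, and that its displacement is $\alpha$-H\"older continuous for every $\alpha<1/2$. As the Reynolds number $\rho$ tends to zero, the lifespan tends to infinity in probability, and the displacement converges at rate $O(\rho)$ to the solution of the stochastic viscous wave equation of Kuan and \v{C}ani\'c. For bounded noise coefficients we also construct global martingale solutions of Leray type, at every Reynolds number and for all finite energy data. For regular data they continue the unique local solution, and their displacement is a continuous function for all time.
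\end{abstract}

\section{Introduction}

We consider a viscous incompressible fluid in three dimensions which surrounds an elastic membrane forced by spacetime white noise:
\begin{equation}\label{model}
\begin{aligned}
\rho(v_t+v\cdot\nabla v)=\nabla\cdot\sigma,\qquad \nabla\cdot v&=0 &&\text{in }\cO\setminus\Gamma,\\
v&=u_te_3&&\text{on }\Gamma,\\
u_{tt}-\Delta' u&=[\sigma_{33}]+f(u)W(dt,dy)&&\text{on }\Gamma.
\end{aligned}
\end{equation}
Here $\cO=\T^2\times\R$ has coordinates $(y,z)$, the membrane has reference configuration $\Gamma=\{z=0\}$, and primes denote horizontal components and derivatives. The unknowns are the displacement $u$, the fluid velocity $v$, and the pressure $\pi$, which enters through $\sigma=-\pi I+\nabla v+\nabla v^T$. The function $f$ is Lipschitz. We take unit viscosity, so the fluid density $\rho>0$ plays the role of the Reynolds number.

When $\rho=0$ the fluid can be eliminated. With $\Lambda=\sqrt{-\Delta'}$, and with $\Pi$ the projection onto functions of mean zero, one obtains the \emph{stochastic viscous wave equation}
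\begin{equation}\label{svwe}
u_{tt}+4\Lambda u_t-\Delta' u=\Pi\big(f(u)W(dt,dy)\big).
\end{equation}
Kuan and \v{C}ani\'c \cite{KC} introduced this equation on the whole plane, with fluid on one side only, which halves the damping coefficient. They proved that it has a unique function-valued solution, H\"older continuous of every order below $1/2$, although the two-dimensional wave equation with white noise has no function-valued solution. They concluded that the regularization by viscosity should persist for fluid-structure interaction at low-to-medium Reynolds numbers. We prove this for \eqref{model}, and we then construct global solutions at every Reynolds number.

As in \cite{KC}, the coupling is linear, meaning that both coupling conditions are evaluated on $\Gamma$.
\begin{itemize}
\item \textbf{\textit{Kinematic coupling condition.}} The membrane moves vertically, and the fluid on both sides adheres to it. Incompressibility then keeps the mean of $u$ constant, and we take this mean to be zero.
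\item \textbf{\textit{Dynamic coupling condition.}} The membrane is loaded by the noise and by the jump $[\sigma_{33}]$ of the normal stress, taken as the upper value minus the lower value. The mean of the noise is balanced by the pressure.
\end{itemize}
The two sides of the membrane carry equal fluxes $\rho u_t^2$ of vertical momentum, and these cancel. Hence \eqref{model} without noise satisfies the natural energy identity, with no correction to the stress condition.

The analysis of stochastic fluid-structure interaction has developed in two directions since \cite{KC}. The first keeps the reduced equation and adds nonlinearities in $u$; see Liu and Oh \cite{LO}. The second keeps the fluid equations and uses noise that is regular in space. Kuan and \v{C}ani\'c \cite{KC2} treated time-dependent Stokes flow forced by a Brownian motion. Martingale solutions for Navier--Stokes flow with a moving interface were constructed by Tawri and \v{C}ani\'c \cite{TC} and, for transport noise, by Breit, Mensah and Moyo \cite{BMM}. The closest result to ours is that of Brandt, Hieber and Roy \cite{BHR}, who also work with a fixed interface. They prove global pathwise well-posedness for a two-dimensional Navier--Stokes fluid and a structurally damped plate, with additive noise regular enough to give strong solutions, and they discuss the three-dimensional case as well.

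Rough noise has been studied for the Navier--Stokes equations without a structure. Two-dimensional problems with boundary noise are solved in \cite{AL,ABL}. In \cite{ABL} the noise is of Dirichlet type and fractional in time, and the velocity is still square integrable. For white noise in the bulk, see \cite{DPD,HR} in dimension two. In dimension three, local solutions are constructed in \cite{ZZ}, and global nonunique solutions are obtained by convex integration in \cite{HZZ}. To our knowledge, no previous work treats a three-dimensional Navier--Stokes fluid coupled to a structure driven by spacetime white noise.

The difficulty is that the regularization in \eqref{svwe} makes $u$ a function, but not $u_t$. The boundary velocity of the fluid is a distribution of order just below $-1/2$. Consequently $v$ is of size $|z|^{-1/2}$ near $\Gamma$, and $v\otimes v$ is not locally integrable. Our main results are the following.
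\begin{enumerate}
\item The convective term exists as a principal value (Proposition \ref{null}). With this meaning, \eqref{model} has a unique maximal mild solution (Theorem \ref{local}).
\item The displacement is H\"older continuous of every order below $1/2$ (Theorem \ref{holder}). On any fixed time interval, outside an event of probability smaller than every power of $\rho$, the solution exists and differs from the solution of \eqref{svwe} by $O(\rho)$ (Theorem \ref{limit}).
\item If $f$ is bounded, then global martingale solutions exist for every $\rho>0$ and all finite energy data. For regular data they continue the unique local solution, and their displacement stays continuous (Theorem \ref{global}).
\end{enumerate}

The first result rests on a deterministic identity. For the Stokes extension of a normal boundary velocity, the tensor $v\otimes v$ acts on admissible test fields as a horizontal derivative of a much less singular tensor. We combine this with the splitting method of Da Prato and Debussche \cite{DPD}. For the third result we borrow from Hairer and Rosati \cite{HR} the idea of a frequency threshold that grows with the energy, and the subtraction of a solution of the equation linearized at the rough part; see also \cite{GP}. Their argument is two-dimensional. It can be adapted here because the rough part of $v$ is concentrated at $\Gamma$, where the inertia of the membrane controls the trace of the velocity in $L^\infty_tL^2$.

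Section \ref{prelim} contains the linear estimates. In Section \ref{mild} we define mild solutions and prove local existence and uniqueness. Section \ref{paths} treats H\"older continuity and the limit $\rho\to0$, and Section \ref{glob} treats global solutions. The resolvent of the linear problem is computed in the Appendix.

\section{Preliminaries}\label{prelim}

Fix $T<\infty$ and $\rho_0<\infty$, and let $0<\rho\le\rho_0$. Implicit constants may depend on $T$, $\rho_0$, $f$ and the exponents. They do not depend on $\rho$ until Section \ref{glob}. Throughout,
\[
\beta=\tfrac{11}{20},\qquad \eta=\tfrac1{100},\qquad 0<\delta\le\tfrac1{100}.
\]
We write $(F,\nabla\varphi)=\int_{\cO}F_{ij}\partial_j\varphi_i$, $(a\otimes b)_{ij}=a_ib_j$, and $a\odot b=a\otimes b+b\otimes a$. In mixed norms $L^p_yL^a_z$ the norm in $z$ is taken first. We set
\[
X=C\big(\T^2;L^2(\R;\R^3)\cap L^8(\R;\R^3)\big).
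\]
The operators $\Delta_K$, $K\in\{\frac12,1,2,4,\dots\}$, form a Littlewood--Paley decomposition in $y$ only. Here $\Delta_{1/2}$ is the horizontal mean, and for $K\ge1$ the symbol of $\Delta_K$ is smooth and supported in $K/2\le|k|\le2K$. We put $J_N=\sum_{K\le N}\Delta_K$. The space $\cC^{-\beta}$ is the closure of the trigonometric polynomials of mean zero in the norm $\sup_KK^{-\beta}\|\Delta_K\zeta\|_\infty$.

\subsection{The linear coupled problem}

The admissible test fields form the space
\[
\cV=\{\varphi\in H^1(\cO;\R^3):\ \nabla\cdot\varphi=0,\ \varphi'|_\Gamma=0\},\qquad \gamma\varphi:=\varphi_3|_\Gamma .
\]
For $\varphi\in\cV$ the trace $\gamma\varphi$ has mean zero, so $\|\gamma\varphi\|_{L^4}\lesssim\|\gamma\varphi\|_{H^{1/2}}\lesssim\|\nabla\varphi\|_{L^2}$. Given a stress $F$ in the fluid and a force $\partial_tM$ on the membrane, the linear problem is to find $(u,v)$ with $\gamma v=u_t$ and
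\begin{equation}\label{linear}
\frac d{dt}\big\{\rho(v,\varphi)+(u_t,\gamma\varphi)\big\}+(\nabla v,\nabla\varphi)+(\nabla'u,\nabla'\gamma\varphi)=(F,\nabla\varphi)+(\partial_tM,\gamma\varphi),\qquad\varphi\in\cV .
\end{equation}
System \eqref{model} is \eqref{linear} with $F=\rho\,v\otimes v$ and $\partial_tM=f(u)W(dt,dy)$.

Initial data $(u_0,u_1,v_0)$ are called \emph{regular} if $u_0$ has mean zero, $v_0\in\cV$, $u_1=\gamma v_0$, and
\[
\sum_{k\in\mathbb Z^2}(1+|k|)\big(\|\widehat{v_0}(k,\cdot)\|_{H^1(\R)}+|k||\widehat{u_0}(k)|\big)<\infty .
\]
\emph{Finite energy data} are the limits of regular data in $H^1\times L^2\times L^2$. Suppose that the data have finite energy, $M=0$, and $F\in L^2_tL^2$. The standard variational theory, applied to each horizontal mode, gives a unique solution with $v\in L^2_t\cV$ and $(u,u_t,v)$ continuous in $H^1\times L^2\times L^2$. It satisfies
\begin{equation}\label{energy}
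\frac12\frac d{dt}\big(\rho\|v\|_2^2+\|u_t\|_2^2+\|\nabla'u\|_2^2\big)+\|\nabla v\|_2^2=(F,\nabla v).
\end{equation}
We write $(u^\lin,v^\lin)$ for the solution with $F=0$ and $M=0$.

The stationary Stokes flow with velocity $\zeta e_3$ on $\Gamma$ is
\begin{equation}\label{ext}
E\zeta=he_3-z\nabla h,\qquad h=e^{-|z|\Lambda}\zeta .
\end{equation}
Its symbol is $\Theta_0=(-ikz,\,1+|k||z|)e^{-|k||z|}$. For the time-dependent problem we take the Laplace transform in $t$, with variable $\lambda$, and the Fourier transform in $y$. Put
\[
\kappa=\sqrt{k\cdot k},\quad q=\sqrt{\kappa^2+\rho\lambda},\quad m=\frac{2q(q+\kappa)}{\kappa},\quad D=\lambda+\frac{\kappa^2}\lambda+m,\quad D_0=\lambda+\frac{\kappa^2}\lambda+4\kappa .
\]
For a small $c>0$, let $\Sigma$ be the set of $(\lambda,k)\in\mathbb C\times\mathbb C^2$ such that $|\arg\lambda|<\frac\pi2+c$ and $|k-k_0|<c|k_0|$ for some $k_0\in\R^2$ with $|k_0|\ge\frac14$.

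\begin{lemma}\label{resolvent}
For zero data and $k\ne0$, the transform of the solution of \eqref{linear} is
\[
\widehat v=S(\lambda,k)\widehat F+\frac{g}{D}\,\Theta(\lambda,k,z),\qquad \widehat u=\frac{\gamma\widehat v}\lambda ,
\]
where $g$ is the transform of $\partial_tM$ and $\gamma\Theta=1$. The symbols $S$ and $\Theta$ are holomorphic on $\Sigma$. On this set, for $1\le a\le b\le\infty$ and $\theta=1-\frac1a+\frac1b$,
\begin{gather}
|q|^2\simeq|\kappa|^2+\rho|\lambda|,\qquad \min(|D|,|D_0|)\gtrsim|\lambda|+|\kappa|+\frac{|\kappa|^2}{|\lambda|},\qquad|D-D_0|\lesssim\frac{\rho|\lambda|}{|\kappa|},\label{Dbound}\\
\|\Theta-\Theta_0\|_{L^b_z}\lesssim|\kappa|^{-1/b}\min\big(1,\rho|\lambda|/|\kappa|^2\big),\label{Thetabound}\\
\|SF\|_{L^b_z}\lesssim|q|^{-\theta}\|F\|_{L^a_z},\qquad|\gamma SF|\lesssim|q|^{1/a}|D|^{-1}\|F\|_{L^a_z}.\label{Sbound}
\end{gather}
For $k=0$ we have $\widehat u=0$, and the first bound in \eqref{Sbound} holds with $q^2=\rho\lambda$.

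For regular data, $u^\lin$ is Lipschitz on $[0,T]\times\T^2$ and $v^\lin\in C([0,T];X)$, with bounds uniform in $\rho$. Moreover $u^\lin$ differs by $O(\rho)$, in the Lipschitz norm, from the solution of $u_{tt}+4\Lambda u_t-\Delta'u=0$ with data $(u_0,u_1)$.
\end{lemma}

The proof is in the Appendix. We pass from symbols to kernels by the following standard argument. Let $A(\lambda,k)$ be holomorphic on $\Sigma$, with values in the bounded operators between two Banach spaces. Suppose that $\|A\|\le A_0|\lambda|^{-\nu}$ for $|k|\simeq K$, where $0<\nu\le1$. By Cauchy's estimates in $k$, the symbol cut off smoothly to $|k|\simeq K$ has a kernel on $\R^2$ bounded by $CA_0|\lambda|^{-\nu}K^2(1+K|y|)^{-3}$. We periodize this kernel and apply Young's inequality. We then invert the Laplace transform along the rays $\arg\lambda=\pm(\pi+c)/2$, $|\lambda|\ge1/t$, joined by an arc. The resulting operator $A_K(t)$ satisfies
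\begin{equation}\label{principle}
\|A_K(t)\|_{L^p_y\to L^{p_1}_y}+t\|\partial_tA_K(t)\|_{L^p_y\to L^{p_1}_y}\lesssim A_0\,K^{\frac2p-\frac2{p_1}}\,t^{\nu-1},\qquad1\le p\le p_1\le\infty .
\end{equation}

Let $\cS(t)$ and $\cS_u(t)$ be the kernels with symbols $S$ and $\gamma S/\lambda$. The response to a stress $F$ is
\[
\cG F(t)=\int_0^t\cS(t-s)F(s)\,ds,\qquad\cG_uF(t)=\int_0^t\cS_u(t-s)F(s)\,ds,\qquad\partial_t\cG_uF=\gamma\cG F .
\]
For $F\in L^2$, both $\cS(t)F$ and $\cS_u(t)F$ depend only on the functional $\varphi\mapsto(F,\nabla\varphi)$ on $\cV$.

\begin{proposition}\label{kernels}
Let $0<t\le T$, $p\le p_1$ and $a\le b$. If $\theta=1-\frac1a+\frac1b\ge2\eta$, then
\begin{equation}\label{kv}
\|\Delta_K\cS(t)F\|_{L^{p_1}_yL^b_z}\lesssim\rho^{-1/2}\,t^{\eta-1}K^{\frac2p-\frac2{p_1}-\theta+2\eta}\|\Delta_KF\|_{L^p_yL^a_z}.
\end{equation}
If $j\in\{0,1\}$ and $0<\nu\le\min(1,2-j-\frac1a)$, then
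\begin{equation}\label{ku}
\|\Delta_K\partial_t^j\cS_u(t)F\|_{L^{p_1}}\lesssim t^{\nu-1}K^{\frac2p-\frac2{p_1}+\frac1a-2+j+\nu}\|\Delta_KF\|_{L^p_yL^a_z}.
\end{equation}
\end{proposition}

\begin{proof}
For $K\ge1$ apply \eqref{principle}. For \eqref{kv}, use $|q|^{-\theta}\lesssim K^{2\eta-\theta}(\rho|\lambda|)^{-\eta}$. For \eqref{ku}, use $|q|\lesssim|\lambda|+K$ and $|\lambda^{1-j}D|\gtrsim(|\lambda|+K)^{2-j}$. For the horizontal mean the kernel is bounded by $C\rho^{-\theta/2}t^{\theta/2-1}$, and $2\eta\le\theta\le1$.
\end{proof}

Now let $M(t)$ be a path of distributions of mean zero, with $M(0)=0$, and set
\[
\|M\|_\delta=\sup_K\ \sup_{0\le s<t\le T}K^{-1-\delta}|t-s|^{\delta-\frac12}\|\Delta_K(M(t)-M(s))\|_\infty .
\]
If $A_K$ is as in \eqref{principle} with $\nu=\frac12+2\delta$, we define its convolution with $\partial_t\Delta_KM$ by
\begin{equation}\label{young}
A_K(t)\Delta_KM(t)+\int_0^t(\partial_tA_K)(t-s)\,\Delta_K\big(M(s)-M(t)\big)\,ds .
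\end{equation}
This agrees with the usual convolution when $M$ is smooth. It is continuous in $t$ and bounded in $L^\infty_y$ by $CA_0K^{1+\delta}\|M\|_\delta$. The symbols $1/(\lambda D)$, $1/D$ and $\Theta/D$ define in this way the displacement $U[M]$, its velocity $\zeta[M]=\partial_tU[M]$, and the fluid velocity $V[M]$.

\begin{proposition}\label{noise}
Uniformly for $t\le T$,
\begin{gather*}
\|\Delta_KU[M]\|_\infty+K^{-1}\|\Delta_K\zeta[M]\|_\infty\lesssim K^{3\delta-\frac12}\|M\|_\delta,\\
\|\Delta_K(V[M]-E\zeta[M])\|_{L^\infty_yL^b_z}\lesssim K^{5\delta-\frac1b}\|M\|_\delta .
\end{gather*}
In particular $\zeta[M]\in C([0,T];\cC^{-\beta})$ and $V[M]-E\zeta[M]\in C([0,T];X)$, with norms at most $C\|M\|_\delta$.
\end{proposition}

\begin{proof}
By \eqref{Dbound} and \eqref{Thetabound}, the symbols $1/(\lambda D)$, $1/D$ and $(\Theta-\Theta_0)/D$ satisfy the hypothesis of \eqref{principle} with $\nu=\frac12+2\delta$. The respective values of $A_0$ are $CK^{\nu-2}$, $CK^{\nu-1}$ and $CK^{2\nu-2-1/b}$. The last assertion follows because $\frac12+3\delta<\beta$ and $5\delta<\frac18$.
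\end{proof}

\subsection{White noise and stochastic integration}

Let $W$ be spacetime white noise on $\R^+\times\T^2$ with respect to a filtration satisfying the usual conditions. Stochastic integrals are taken in the sense of It\^o and Walsh \cite{W}.

\begin{lemma}\label{ito}
Let $G$ be predictable and let $M(t)=\Pi\int_0^tG(s,\cdot)\,W(ds,\cdot)$. For $p>4/\delta$,
\[
\E\|M\|_\delta^p\lesssim\int_0^T\E\|G(s)\|_\infty^p\,ds .
\]
\end{lemma}

\begin{proof}
The kernel of $\Delta_K$ has $L^2$ norm $O(K)$. The Burkholder--Davis--Gundy and H\"older inequalities give
\[
\E\|\Delta_K(M(t)-M(s))\|_{L^p}^p\lesssim K^p|t-s|^{\frac p2-1}\int_0^T\E\|G\|_\infty^p .
\]
Apply Kolmogorov's criterion in $t$ and Bernstein's inequality in $y$. The remaining series $\sum_KK^{2-\delta p}$ converges.
\end{proof}

For such $M$, each Fourier coefficient of $U[M]$ and $\zeta[M]$ is the usual stochastic convolution. To see this, replace $A_K(t)$ by $A_K(t+\eps)$ in \eqref{young}, integrate by parts, and let $\eps\to0$.

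\section{The stochastic Navier--Stokes--membrane system}\label{mild}

\subsection{The concept of mild solution}

\begin{definition}\label{milddef}
Let $\tau$ be a stopping time. A progressively measurable pair $(u,v)$ is a \emph{mild solution} of \eqref{model} on $[0,\tau)$ if, with $M(t)=\Pi\int_0^tf(u)\,W(ds,\cdot)$,
\begin{equation}\label{mildeq}
\begin{aligned}
v&=v^\lin+V[M]+\rho\lim_{\eps\to0}\cG\big(1_{|z|>\eps}\,v\otimes v\big),\\
u&=u^\lin+U[M]+\rho\lim_{\eps\to0}\cG_u\big(1_{|z|>\eps}\,v\otimes v\big).
\end{aligned}
\end{equation}
We require that, almost surely and on compact subintervals of $[0,\tau)$, the function $f(u)$ is bounded, $1_{|z|>\eps}v\otimes v\in L^1_tL^2$ for each $\eps>0$, and the limits exist in the sense of distributions.
\end{definition}

No counterterm appears in \eqref{mildeq}. The natural space for $v$ is suggested by Proposition \ref{noise}. It is the separable Banach space
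\[
\X=E\cC^{-\beta}+X,\qquad\|v\|_\X=\inf\{\|\zeta\|_{\cC^{-\beta}}+\|w\|_X:\ v=E\zeta+w\}.
\]
We call a mild solution \emph{regular} if $(u,v)\in C([0,\tau);C(\T^2)\times\X)$ almost surely.

\medskip
\noindent\textbf{Why a cancellation is needed.} Take $f\equiv1$. The $k$th Fourier coefficient of $\zeta[M](t)$ has variance of order $|k|^{-1}$, and $\|\Theta_0\|_{L^2_z}^2\simeq|k|^{-1}$. Thus the expected kinetic energy of $E\zeta[M](t)$ behaves like $\sum|k|^{-2}=\infty$, and the integrals in \eqref{mildeq} do not converge absolutely as $\eps\to0$. The next proposition shows that the limits exist nevertheless.

\begin{proposition}[Null structure]\label{null}
For $v\in\X$ and $0<t\le T$, the limit
\[
\cS(t)(v\otimes v):=\lim_{\eps\to0}\cS(t)\big(1_{|z|>\eps}v\otimes v\big)
\]
exists in $X$, and the corresponding limit for $\cS_u$ exists in $C(\T^2)$. They are quadratic forms in $v$, and for $j=0,1$,
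\begin{equation}\label{quad}
\|\cS(t)(v\otimes v)\|_X\lesssim\rho^{-1/2}t^{\eta-1}\|v\|_\X^2,\qquad\|\Delta_K\partial_t^j\cS_u(t)(v\otimes v)\|_\infty\lesssim t^{\eta-1}K^{j-\frac78}\|v\|_\X^2 .
\end{equation}
The same bounds hold for the truncated tensors, uniformly in $\eps$.
\end{proposition}

\begin{proof}
Write $v=Z+w$ with $Z=E\zeta$. By homogeneity we may assume $\|\zeta\|_{\cC^{-\beta}}+\|w\|_X\le1$. Since $\|e^{-|z|\Lambda}\Delta_K\zeta\|_\infty\lesssim K^\beta e^{-cK|z|}$, summation over $K$ gives, for $z\ne0$ and $n\ge0$,
\begin{equation}\label{hbound}
|\nabla^nh|+|\nabla^nZ|\lesssim_n|z|^{-\beta-n}e^{-c|z|}.
\end{equation}
In particular $Z\in L^\infty_yL^{8/5}_z$, because $\beta<\frac58$. Hence $Z\odot w+w\otimes w$ is bounded in $L^\infty_yL^{4/3}_z$, and its truncations converge in that space.

It remains to treat $Z\otimes Z$. Let $i,l$ range over $\{1,2\}$, with summation over repeated indices. Let $\int_z^{\pm\infty}$ denote the integral toward the infinity on the same side of $\Gamma$ as $z$. For $\varphi\in\cV$ we have $\partial_z\varphi_3=-\partial_i\varphi_i$, so
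\[
Z\otimes Z:\nabla\varphi=(Z_iZ_l-Z_3^2\delta_{il})\,\partial_l\varphi_i+Z_3Z_i\,(\partial_z\varphi_i+\partial_i\varphi_3).
\]

For the first term we use that $\varphi_i$ vanishes on $\Gamma$. Define
\[
A^\eps_{il}(y,z)=\int_z^{\pm\infty}1_{|z'|>\eps}\,(Z_iZ_l-Z_3^2\delta_{il})(y,z')\,dz' .
\]
Integration by parts in $y_l$, and then in $z$ on each half-line, gives
\[
\int_{|z|>\eps}(Z_iZ_l-Z_3^2\delta_{il})\,\partial_l\varphi_i=-\int_\cO\partial_lA^\eps_{il}\;\partial_z\varphi_i .
\]

For the second term we use that $h$ is harmonic off $\Gamma$. Put $T_{il}=\partial_ih\,\partial_lh-\frac12|\nabla h|^2\delta_{il}$, where $\nabla$ is the full gradient. Then $\partial_z(\partial_zh\,\partial_ih)=-\partial_lT_{il}$. By \eqref{ext},
\begin{equation}\label{identity}
Z_3Z_i=-z\,h\,\partial_ih+z^2\partial_zh\,\partial_ih=\partial_lB_{il},\qquad B_{il}=-\frac z2h^2\delta_{il}+z^2\int_z^{\pm\infty}T_{il}\,dz' .
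\end{equation}

Therefore $1_{|z|>\eps}Z\otimes Z$ defines the same functional on $\cV$ as the tensor $F^\eps$ whose nonzero entries are
\[
F^\eps_{i3}=\partial_l\big(1_{|z|>\eps}B_{il}-A^\eps_{il}\big),\qquad F^\eps_{3i}=\partial_l\big(1_{|z|>\eps}B_{il}\big).
\]
By \eqref{hbound} and $2\beta>1$,
\[
|A^\eps|+|B|\lesssim|z|^{1-2\beta}e^{-c|z|},\qquad|\nabla'A^\eps|+|\nabla'B|\lesssim|z|^{-2\beta}e^{-c|z|}.
\]
Every entry of $F^\eps$ is a horizontal derivative, so
\[
\|\Delta_KF^\eps(\cdot,z)\|_\infty\lesssim\min\big(K|z|^{1-2\beta},|z|^{-2\beta}\big)e^{-c|z|},\qquad\|\Delta_KF^\eps\|_{L^\infty_yL^{4/3}_z}\lesssim K^{2\beta-\frac34}=K^{0.35}.
\]
Moreover $F^\eps(\cdot,z)$ is independent of $\eps$ once $\eps<|z|$. Thus each $\Delta_KF^\eps$ converges in $L^\infty_yL^{4/3}_z$ by dominated convergence.

Now apply \eqref{kv} with $p=p_1=\infty$, $a=\frac43$ and $b\in\{2,8\}$. Here $\theta\ge\frac38$, and $0.35-\frac38+2\eta<0$, so the sum over $K$ converges uniformly in $\eps$. Apply \eqref{ku} with $\nu=\eta$ to obtain the factor $K^{j-0.89}$. This proves the convergence and \eqref{quad}.
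\end{proof}

By polarization, the associated symmetric bilinear forms obey the same bounds. From now on $\cG(v\otimes v)$ and $\cG_u(v\otimes v)$ denote the principal values. We also record the simpler estimate contained in the proof:
\begin{equation}\label{simple}
\|\cS(t)F\|_X\lesssim\rho^{-1/2}t^{\eta-1}\|F\|_{L^\infty_yL^{4/3}_z}.
\end{equation}

\subsection{Existence and uniqueness}

\begin{theorem}[\textbf{Existence and uniqueness}]\label{local}
Let $\rho>0$, let $f$ be Lipschitz, and let the data be regular. There are a stopping time $\tau$, almost surely positive, and a regular mild solution $(u,v)$ of \eqref{model} on $[0,\tau)$ such that
\[
\sup_{t<\tau}\|v(t)\|_\X=\infty\quad\text{almost surely on }\{\tau<\infty\}.
\]
Any regular mild solution on an interval $[0,\tau')$, with the same data and noise, satisfies $\tau'\le\tau$ and equals $(u,v)$ on $[0,\tau')$ almost surely.
\end{theorem}

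\begin{proof}
Let $\chi:\R^+\to[0,1]$ be Lipschitz, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $L>0$, the \emph{truncated problem} is \eqref{mildeq} with $v\otimes v$ replaced by $\chi(\|v\|_\X/L)\,v\otimes v$. By Proposition \ref{null}, the map
\[
v\mapsto\chi(\|v\|_\X/L)\,\cS(t)(v\otimes v)
\]
is globally Lipschitz from $\X$ to $X$, with constant $CL\rho^{-1/2}t^{\eta-1}$. The analogous map for $\cS_u$ is globally Lipschitz into $C(\T^2)$, with constant $CLt^{\eta-1}$.

Fix $p>\max(4/\delta,1/\eta)$. Consider the continuous adapted processes $\xi=(u,v)$ in $C(\T^2)\times\X$ with $\E\sup_{t\le T}\|\xi\|^p<\infty$. The right side $\Phi$ of the truncated problem maps this space to itself, by Lemma \ref{resolvent}, Proposition \ref{noise} and Lemma \ref{ito}. Apply the last two results to the integrand $1_{[0,t]}(f(u_1)-f(u_2))$, and apply H\"older's inequality to the kernel $t^{\eta-1}$. This gives
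\begin{equation}\label{picard}
\E\sup_{s\le t}\|\Phi(\xi_1)-\Phi(\xi_2)\|^p\le C_L\int_0^t\E\sup_{s'\le s}\|\xi_1-\xi_2\|^p\,ds .
\end{equation}
The $n$th iterate of $\Phi$ therefore has Lipschitz constant $((C_LT)^n/n!)^{1/p}$. So there is a unique fixed point $(u_L,v_L)$ on every interval $[0,T]$.

Let $\tau_L$ be the first time at which $\|v_L\|_\X\ge L$. It is positive when $L>\|v_0\|_\X$. Estimate \eqref{picard} also holds for stopped processes. By Gronwall's inequality, $(u_L,v_L)$ agrees up to $\tau_L$ with every regular solution, as long as that solution is defined, and with $(u_{L'},v_{L'})$ for $L'>L$. Hence $\tau_L$ increases to a limit $\tau$, and the truncated solutions define $(u,v)$ on $[0,\tau)$. On $\{\tau<\infty\}$ we have $\|v(\tau_L)\|_\X=L$ for all large $L$. This gives the blow-up alternative and excludes $\tau'>\tau$.
\end{proof}

\section{H\"older continuity of sample paths and the limit $\rho\to0$}\label{paths}

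\begin{theorem}[\textbf{H\"older continuity}]\label{holder}
Almost surely, the displacement $u$ in Theorem \ref{local} is locally $\alpha$-H\"older continuous on $[0,\tau)\times\T^2$ for every $\alpha<1/2$. The difference $u-U[M]$ is locally $\frac78$-H\"older continuous.
\end{theorem}

\begin{proof}
Let $0<\alpha<1$. A function $\phi(t,y)$ is $\alpha$-H\"older continuous in both variables if
\[
\|\Delta_K\phi\|_\infty+K^{-1}\|\Delta_K\partial_t\phi\|_\infty\lesssim K^{-\alpha}.
\]
Indeed, the increment of $\Delta_K\phi$ over a distance $d$ is then at most $CK^{-\alpha}\min(1,Kd)$. By Proposition \ref{noise} and Lemma \ref{ito}, after localization, this criterion holds for $U[M]$ with $\alpha=\frac12-3\delta$ and every small $\delta$. By \eqref{quad} it holds for $\cG_u(v\otimes v)$ with $\alpha=\frac78$. Finally, $u^\lin$ is Lipschitz.
\end{proof}

Let $U_0[M]$ be defined like $U[M]$, with $D_0$ in place of $D$. The mild solution of \eqref{svwe} satisfies
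\[
\bar u=\bar u^\lin+U_0[\bar M],\qquad\bar M(t)=\Pi\int_0^tf(\bar u)\,W(ds,\cdot),
\]
where $\bar u^\lin$ is the free viscous wave with data $(u_0,u_1)$. It exists and is unique by the iteration above, which in this case is the periodic version of \cite[Theorem 3.1]{KC}.

\begin{theorem}[\textbf{Low Reynolds number limit}]\label{limit}
Fix regular data, a Lipschitz function $f$, and $T<\infty$. Let $u^\rho$ and $\tau^\rho$ be given by Theorem \ref{local}. There are events $\Omega_\rho\subset\{\tau^\rho>T\}$ such that, for all $p<\infty$, $\alpha<1/2$ and $\rho\le\rho_0$,
\[
\mathbb P(\Omega_\rho^c)\le C\rho^p,\qquad\E\Big[1_{\Omega_\rho}\|u^\rho-\bar u\|^p_{C^\alpha([0,T]\times\T^2)}\Big]\le C\rho^p ,
\]
with $C$ independent of $\rho$.
\end{theorem}

\begin{proof}
We may take $p$ large and $\delta$ so small that $\alpha<\frac12-3\delta$. Let $(u,v)$ solve the truncated problem with $L=c_0\rho^{-1/2}$, and let $M$ be its stochastic integral. By \eqref{quad}, the nonlinear term in the equation for $v$ has norm at most $C\rho^{1/2}L\sup_t\|v\|_\X$. We fix $c_0$ so that $C\rho^{1/2}L\le\frac12$, and obtain
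\begin{equation}\label{vM}
\sup_{t\le T}\|v\|_\X\lesssim1+\|M\|_\delta .
\end{equation}
The nonlinear term in the equation for $u$ is bounded in $C^\alpha$ by
\begin{equation}\label{unl}
C\rho\min\big(L^2,\sup_t\|v\|_\X^2\big)\lesssim\min\big(1,\rho(1+\|M\|_\delta)^2\big).
\end{equation}
Hence $\|u\|_\infty\lesssim1+\|M\|_\delta$, on $[0,T]$ and on each shorter interval $[0,t]$. By Lemma \ref{ito} and Gronwall's inequality, all moments of $\|M\|_\delta$ are bounded uniformly in $\rho$.

Put $\Omega_\rho=\{\sup_{t\le T}\|v\|_\X<L\}$. On this event $\tau^\rho>T$ and $u=u^\rho$. The bound on $\mathbb P(\Omega_\rho^c)$ follows from \eqref{vM} and Markov's inequality.

By \eqref{Dbound},
\begin{equation}\label{Ddiff}
|D^{-1}-D_0^{-1}|\lesssim\rho\,|\kappa|^{-1}|D_0|^{-1}.
\end{equation}
The proof of Proposition \ref{noise} therefore gives $\|U[M]-U_0[M]\|_{C^\alpha}\lesssim\rho\|M\|_\delta$. Together with Lemma \ref{resolvent} and \eqref{unl}, this yields
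\[
\|u-\bar u\|_{C^\alpha}\lesssim\rho(1+\|M\|_\delta)^2+\|M-\bar M\|_\delta
\]
on each interval $[0,t]$. Take $p$th moments, estimate the last term by Lemma \ref{ito}, and apply Gronwall's inequality.
\end{proof}

\begin{remark}
The threshold $1/2$ cannot be raised. Let $f\equiv1$ and $t>0$. The Gaussian field $U_0[M](t)$ has independent Fourier coefficients, up to conjugation, with variances of order $|k|^{-3}$. So it is almost surely not in $H^{1/2}$. By \eqref{Ddiff} and Theorem \ref{holder}, $u(t)-U_0[M](t)\in C^{7/8}$ on $\{t<\tau\}$. On that event, $u(t)\notin C^\alpha$ for every $\alpha>1/2$.
\end{remark}

\section{Global solutions at every Reynolds number}\label{glob}

In this section $\rho>0$ is fixed, and constants may depend on it.

\begin{theorem}[\textbf{Global existence}]\label{global}
Let $\rho>0$, let $f$ be bounded and Lipschitz, and let the data have finite energy. There are a filtered probability space, a white noise $W$, and a mild solution $(u,v)$ of \eqref{model} on $[0,\infty)$ with the following properties, almost surely and for every $T$.
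\begin{enumerate}
\item[(i)] The velocity can be written as $v=E\zeta[M]+Y+R^\flat$, with
\[
Y\in L^\infty(0,T;L^2\cap L^4),\qquad R^\flat\in L^\infty(0,T;L^2)\cap L^2(0,T;\cV).
\]
\item[(ii)] The function $u-u^\lin$ is continuous on $[0,\infty)\times\T^2$, and it belongs to $L^{4/3}(0,T;C^\alpha(\T^2))$ for every $\alpha<1/2$.
\item[(iii)] If the data are regular, then $u$ is continuous, and $(u,v)$ agrees on $[0,\tau)$ with the solution of Theorem \ref{local} driven by $W$.
\end{enumerate}
\end{theorem}

We first set up a pathwise approximation. Given $M$ with $\|M\|_\delta<\infty$, put $Z=E\zeta[M]$ and solve the linear equation
\begin{equation}\label{weq}
w=V[M]-Z+\rho\,\cG(Z\otimes Z+Z\odot w).
\end{equation}
By \eqref{quad}, \eqref{simple} and Gronwall's inequality for weakly singular kernels, there is a unique solution $w\in C([0,T];X)$. It is bounded in terms of $\|M\|_\delta$ and depends continuously on $M$. For dyadic $n$ we then consider the regularization, in the spirit of Leray,
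\begin{equation}\label{Req}
R=v^\lin+\rho\,\cG F,\qquad F=Z\odot R+(w+R)\otimes J_n(w+R),
\end{equation}
and we set
\begin{equation}\label{uv}
v=Z+w+R,\qquad u=u^\lin+U[M]+\rho\,\cG_u(Z\otimes Z+Z\odot w+F).
\end{equation}
With the identity in place of $J_n$, these equations add up to \eqref{mildeq}.

The energy estimate needs one more piece of information about the noise: the energy of $Z$ diverges only logarithmically. For $j\ge4$ put
\[
N_j=2^{2^j},\qquad H_j(t,y)=\int_\R|J_{N_j}Z(t,y,z)|^2dz,\qquad\cA=\sum_{j\ge4}4^j\int_0^T\!\!\int_{\T^2}\Big(\frac{H_j}{C_1j2^j}\Big)^jdy\,dt .
\]

\begin{lemma}\label{log}
Let $M=J_n\Pi\int_0^\cdot G\,W(ds,\cdot)$, where $G$ is predictable and $|G|\le\|f\|_\infty$. If $C_1$ is large enough, then $\E\cA\le C$. Both constants are independent of $n$ and $G$.
\end{lemma}

\begin{proof}
For fixed $(t,y)$, the function $J_{N_j}Z(t,y,\cdot)$ is the terminal value of an $L^2(\R)$-valued stochastic integral. The trace of its quadratic variation has a deterministic bound on its rate. By Plancherel's theorem and \eqref{Dbound}, the time integral $Q$ of this bound satisfies
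\[
Q\lesssim\sum_{0<|k|\le2N_j}\|\Theta_0(k,\cdot)\|_{L^2}^2\int_\R\frac{d\omega}{|D(i\omega,k)|^2}\lesssim\sum_{0<|k|\le2N_j}|k|^{-2}\lesssim2^j .
\]
It\^o's formula for the $2j$th power of the norm gives $\E H_j^j\le(2jQ)^j\le(Cj2^j)^j$. Take $C_1=8C$.
\end{proof}

\begin{proposition}[A priori bound]\label{apriori}
Let the data be regular. Let $M$ have finitely many Fourier modes and satisfy $\|M\|_\delta<\infty$. Then \eqref{Req} has a unique solution $R\in C([0,T];X)$, and $R=R^\sharp+R^\flat$ with
\[
\|R^\sharp\|_{L^\infty_t(L^2\cap L^4)}+\|R^\flat\|_{L^\infty_tL^2}+\|\nabla R^\flat\|_{L^2_tL^2}\le C .
\]
The constant depends only on $T$, $\rho$, $C_1$, and upper bounds for the initial energy, $\|M\|_\delta$ and $\cA$. It is independent of $n$ and of the number of modes.
\end{proposition}

\begin{proof}
By \eqref{simple} and the contraction principle, there is a unique local solution, which continues as long as $\|R\|_X$ stays bounded. We work on a compact subinterval of its lifespan. Since $M$ has finitely many modes, $Z$ is bounded in $L^\infty_y(L^2_z\cap L^\infty_z)$. Hence $\cA<\infty$ and $F\in L^\infty_tL^2$, and $R$ is the velocity of a finite energy solution of \eqref{linear}. These last facts are used only to justify the computation. Below, constants may depend on $\|M\|_\delta$, but not on $j$ or $n$.

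\medskip\noindent\textbf{Step 1. The decomposition.} Given a piecewise constant threshold $N(t)$, define $R^\sharp$ by
\begin{equation}\label{sharp}
R^\sharp=\rho\,\cG\big(Z\odot R^\sharp+(I-J_{N(t)})Z\odot re_3\big),\qquad r=\gamma R-\gamma R^\sharp .
\end{equation}
We use \eqref{kv} with $p=2$, $a=\frac85$, and $(p_1,b)$ equal to $(2,\infty)$, $(2,2)$ or $(4,4)$. In each case the exponent of $K$ is negative, so
\begin{equation}\label{L2kernel}
\|\cS(t)F\|_{L^2_yL^\infty_z}+\|\cS(t)F\|_{L^2\cap L^4}\lesssim t^{\eta-1}\|F\|_{L^2_yL^{8/5}_z}.
\end{equation}
Thus \eqref{sharp} is a uniquely solvable linear Volterra equation in $L^2(\T^2;C_0(\R))$. Its stress lies in $L^\infty_tL^2$. Therefore $R^\flat=R-R^\sharp$ is the velocity of a finite energy solution $(u^\flat,R^\flat)$ of \eqref{linear} with the original data, and $R^\flat|_\Gamma=re_3$. With $Y=w+R^\sharp$, its stress is $\rho F^\flat$, where
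\begin{equation}\label{flat}
F^\flat=Z\odot(R^\flat-re_3)+J_{N(t)}Z\odot re_3+(Y+R^\flat)\otimes J_n(Y+R^\flat).
\end{equation}

Let $\cE=1+\rho\|R^\flat\|_2^2+\|r\|_2^2+\|\nabla'u^\flat\|_2^2$. Choose the least $j_0\ge4$ with $\cE(0)\le N_{j_0-1}^{1/8}$, and put $t_{j_0}=0$. Given $t_j$, we use the threshold $N(t)=N_j$ from time $t_j$ until the first time $t_{j+1}$ at which $\cE=N_j^{1/8}$. Since \eqref{sharp} is causal, this defines $N(t)$ inductively, and $\|r(t)\|_2\le N(t)^{1/16}$. On the other hand,
\[
\|(I-J_N)Z\|_{L^\infty_yL^{8/5}_z}\lesssim\sum_{K>N}K^{\beta-\frac58}\lesssim N^{-1/16}.
\]
So the second term of the stress in \eqref{sharp} is bounded in $L^2_yL^{8/5}_z$, independently of the energy. By \eqref{L2kernel} and Gronwall's inequality,
\begin{equation}\label{Ybound}
\|R^\sharp(t)\|_{L^2\cap L^4}+\|Y(t)\|_{L^2\cap L^4}\le C .
\end{equation}

\medskip\noindent\textbf{Step 2. The energy inequality.} Let $t\in[t_j,t_{j+1})$, and let $\eps>0$ be small. We estimate the three terms of $(F^\flat,\nabla R^\flat)$.

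For the first term, the difference $|R^\flat(y,z)-r(y)e_3|$ is bounded both by $|z|^{1/2}\|\partial_zR^\flat\|_{L^2_z}$ and by $C\|R^\flat\|_{L^2_z}^{1/2}\|\partial_zR^\flat\|_{L^2_z}^{1/2}$. Take the geometric mean of these bounds. The function $|z|^{\frac14-\beta}e^{-c|z|}$ is square integrable, so \eqref{hbound} gives
\[
\|Z\odot(R^\flat-re_3)\|_2\le C\|R^\flat\|_2^{1/4}\|\nabla R^\flat\|_2^{3/4}.
\]
The first term is therefore at most $\eps\|\nabla R^\flat\|_2^2+C\cE$.

For the second term, H\"older's inequality, interpolation and the trace inequality give
\begin{align*}
\|J_{N_j}Z\odot re_3\|_2^2\le4\int_{\T^2}H_jr^2&\le4\|H_j\|_{L^j}\|r\|_2^{2-\frac4j}\|r\|_4^{\frac4j}\\
&\le\eps\|\nabla R^\flat\|_2^2+C_\eps\|H_j\|_{L^j}^{\frac j{j-2}}\,\cE ,
\end{align*}
with $C_\eps$ uniform for $j\ge4$.

For the third term, $J_n(Y+R^\flat)$ is divergence free in all of $\cO$ and lies in $L^4$. Hence $(R^\flat\otimes J_n(Y+R^\flat),\nabla R^\flat)=0$. By \eqref{Ybound} and Ladyzhenskaya's inequality, what remains is bounded by
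\[
C\big(1+\|R^\flat\|_2^{1/4}\|R^\flat\|_{H^1}^{3/4}\big)\|\nabla R^\flat\|_2\le\eps\|\nabla R^\flat\|_2^2+C\cE .
\]

Put $a_j(t)=\|H_j(t)\|_{L^j}/(C_1j2^j)$, so that $\int_0^Ta_j^j\,dt\le4^{-j}\cA$. The numbers $(C_1j2^j)^{2/(j-2)}$ are bounded, and $a_j^{j/(j-2)}\le1+a_j^j$. Thus \eqref{energy} gives
\begin{equation}\label{osgood}
\cE'+\|\nabla R^\flat\|_2^2\le Cj2^j\,(1+a_j^j)\,\cE\qquad\text{on }[t_j,t_{j+1}).
\end{equation}

\medskip\noindent\textbf{Step 3. Counting the thresholds.} If $t_{j+1}$ is reached, then $\log\cE$ increases by at least $2^{j-4}\log2$ on $[t_j,t_{j+1}]$. By \eqref{osgood},
\[
\frac1j\le C\big(t_{j+1}-t_j+4^{-j}\cA\big).
\]
The sum of $1/j$ over all completed steps is therefore at most $C(T+\cA)$. Since the harmonic series diverges, the largest index that occurs is bounded in terms of $j_0$, $T$, $\cA$ and $C$. This bounds $\cE$. Integrating \eqref{osgood} then bounds $\|\nabla R^\flat\|_{L^2_tL^2}$.

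Finally, $w+R$ is now bounded in $L^\infty_tL^2$. By Bernstein's inequality, $J_n(w+R)$ is bounded in $L^\infty_yL^2_z$ for fixed $n$. Hence $\|F\|_{L^\infty_yL^{4/3}_z}\le C_n(1+\|R\|_X)$. By \eqref{simple} and Gronwall's inequality, the solution continues to time $T$.
\end{proof}

\subsection{Proof of Theorem \ref{global}}

\textbf{Approximate solutions.} Choose regular data converging to the given data in the energy norm. If the given data are regular, take the constant sequence. Let $(Z_n,w_n,R_n,F_n,u_n)$ be given by \eqref{weq}--\eqref{uv}, driven by
\[
M_n(t)=J_n\Pi\int_0^tf\big(u_n((s-1/n)_+)\big)\,W(ds,\cdot).
\]
Because of the delay, Proposition \ref{apriori} determines these processes successively on intervals of length $1/n$. They are adapted, since the solution of \eqref{weq}--\eqref{uv} depends causally and continuously on $M_n$. By Lemmas \ref{ito} and \ref{log}, for each $T$ the random variables $\Xi_n=\|M_n\|_{\delta/2}+\cA_n$ have bounded expectations.

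\medskip\noindent\textbf{Compactness.} We claim that, for each $L$, the triples $(M_n,u_n,R_n)$ arising from paths with $\Xi_n\le L$ form a relatively compact set. The topologies are those of $\|\cdot\|_\delta$, $C([0,T];L^2)$ and $L^1_{\rm loc}([0,T]\times\cO)$.

For $M_n$ this follows from the Arzel\`a--Ascoli theorem. By Proposition \ref{apriori}, $w_n+R_n$ is bounded in $L^{8/3}_tL^4$. The two terms of $F_n$ are therefore bounded in $L^{4/3}_tL^2_yL^a_z$, with $a=\frac87$ and $a=2$ respectively. By \eqref{kv}, the frequencies $K>K_0$ contribute $O(K_0^{-1/2})$ to $\cG F_n$ in $L^1_tL^2$.

For a single mode, use \eqref{kv} with $b=\infty$. Removing the part $t<\eps$ of the kernel changes the result by $O(\eps^\eta)$ in $L^1_tL^\infty_z$. After this removal, the value at each point $(t,z)$ is a uniformly bounded linear functional of the stress in the reflexive space $L^{4/3}_tL^a_z$. Along a weakly convergent subsequence of stresses, these values converge pointwise and boundedly. This proves compactness of $\cG F_n$, and $v_n^\lin$ converges by \eqref{energy}.

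For the displacement, \eqref{ku} with $\nu=1$ gives $\|\Delta_K\cG_uF_n\|_{C_tL^2}\lesssim K^{-1/8}$. The same estimate with $j=1$ bounds the time derivative of each block in $L^{4/3}_tL^2$. The other terms of $u_n$ depend continuously on $M_n$ and the data. The claim follows.

\medskip\noindent\textbf{Passage to the limit.} The laws of $(W,M_n,u_n,R_n,\Xi_n)$ are tight, simultaneously for all integers $T$. By Skorokhod's theorem, after passing to a subsequence and changing the probability space, we may assume that they converge almost surely. The approximate equations persist, since their solutions are measurable functions of $M_n$.

Fix an outcome at which convergence holds. Then $\Xi_n$ is bounded, $Z_n\to Z$ in $C_tL^\infty_yL^{8/5}_z$, and $w_n\to w$ in $C_tX$. Also $R_n\to R$ in $L^2_{\rm loc}$, by interpolation with the bound in $L^{8/3}_tL^4$. So the two terms of $F_n$ converge weakly to $Z\odot R$ and $(w+R)\otimes(w+R)$. Thus \eqref{weq}--\eqref{uv} hold in the limit, with the identity in place of $J_n$. Proposition \ref{null} applies to $Z\otimes Z$, and the other terms of $v\otimes v$ converge absolutely. This gives \eqref{mildeq}. Weak limits of $w_n+R_n^\sharp$ and $R_n^\flat$ give (i).

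Independence of the future noise increments from the past passes to the limit. Hence $W$ is a white noise for the augmented filtration generated by $(W,M,u,R)$. The integrands $f(u_n((\cdot-1/n)_+))$ converge to $f(u)$ in $L^2([0,T]\times\T^2)$. We use the following fact \cite[Lemma 2.1]{DGT}: if cylindrical Wiener processes and predictable integrands converge in probability, the former uniformly in time and the latter in $L^2$ in time for the Hilbert--Schmidt norm, then the stochastic integrals converge in probability in $L^2(0,T)$. Applied to each Fourier coefficient, it gives $M=\Pi\int_0^\cdot f(u)\,W(ds,\cdot)$. So $(u,v)$ is a mild solution.

\medskip\noindent\textbf{Continuity of the displacement.} The terms $U[M]$ and $\cG_u(Z\otimes Z)$ are H\"older continuous of every order below $1/2$, as in Theorem \ref{holder}. By (i), the rest of $v\otimes v$ is the sum of
\begin{gather*}
F_1=Z\odot(Y+R^\flat)\in L^{8/3}_tL^4_yL^{8/7}_z,\qquad F_2=Y\otimes Y+Y\odot R^\flat\in L^{8/3}_tL^2,\\
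F_3=R^\flat\otimes R^\flat\in L^{4/3}_tL^2 .
\end{gather*}
For small $\nu>0$, estimate \eqref{ku} gives $\|\Delta_K\cG_uF_i\|_{L^{4/3}_tL^\infty}\lesssim K^{\nu-1/2}$ for $i=1,2,3$. This proves the second assertion of (ii).

Each block $\Delta_K\cG_uF_i$ is continuous, so it remains to sum the uniform norms. For $i=1,2$ take $\nu=\frac25$. Then $t^{\nu-1}\in L^{8/5}(0,T)$, and $\|\Delta_K\cG_uF_i\|_\infty\lesssim K^{-1/10}$. For $i=3$ take $\nu=1$, which gives
\[
\|\Delta_K\cG_uF_3\|_\infty\lesssim K^{1/2}\|\Delta_KF_3\|_{L^1_tL^2}.
\]
At a fixed time put $c_K=\|\Delta_KR^\flat\|_{H^1}$. Then $\|\Delta_KR^\flat\|_2\lesssim K^{-1}c_K$ and $\|\Delta_KR^\flat\|_\infty\lesssim K^{1/2}c_K$. A product of blocks $K_1\le K_2$ has horizontal frequencies $O(K_2)$, so
\[
\sum_KK^{1/2}\|\Delta_KF_3\|_2\lesssim\sum_{K_1\le K_2}(K_1/K_2)^{1/2}c_{K_1}c_{K_2}\lesssim\|R^\flat\|_{H^1}^2 .
\]
The right side is integrable in time. This proves (ii).

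\medskip\noindent\textbf{Agreement with the local solution.} Let the data be regular, so that $u^\lin$ is continuous. For the limiting path $M$, equation \eqref{Req} with the identity in place of $J_n$ has a unique maximal solution $\bar R\in C([0,\bar\tau);X)$. By causality, $\bar\tau$ is a stopping time. The operators $J_n$ are uniformly bounded on $X$ and converge strongly to the identity. Hence \eqref{simple} and Gronwall's inequality give $R_n\to\bar R$ in $X$, uniformly on compact subintervals of $[0,\bar\tau)$. So $(u,v)$ is a regular mild solution on $[0,\bar\tau)$.

If $\|v\|_\X$ stayed bounded up to a finite $\bar\tau$, then so would $\|\bar R\|_X$, by \eqref{mildeq} and \eqref{quad}. This would contradict maximality. Theorem \ref{local} therefore gives $\bar\tau=\tau$, and (iii) follows. \qed

\section{Conclusion}

The regularization by viscosity found in \cite{KC} survives the inertia and the convection of the fluid, in the physical dimension. The coupled system has a unique local solution without renormalization, and the stochastic viscous wave equation is its limit as the Reynolds number tends to zero. For bounded $f$ and every Reynolds number, the solution has a global continuation in which the membrane remains the graph of a continuous function.

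We do not claim uniqueness after the time $\tau$. We also do not treat a moving interface, which with this noise would fail to be Lipschitz. Finally, for fluid on one side only, the condition of stress balance leaves an uncancelled term $\rho u_t^2$ in the weak formulation. Proposition \ref{null} does not define that term, and we leave this case open.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{resolvent}]
The method is the classical explicit solution of the Stokes resolvent problem in a half-space; compare \cite{DHP}. We omit hats and write $\nabla=(ik,\partial_z)$.

\medskip\noindent\textbf{Step 1. The solution formula.} For $k\ne0$ and $\operatorname{Re}\lambda>0$, the transform of \eqref{linear} is
\[
(q^2-\partial_z^2)v+\nabla\pi=-\nabla\cdot F+\rho v_0+\ell\,\delta_{z=0},\qquad\nabla\cdot v=0,\qquad v(0)=\psi e_3 .
\]
Here $\ell'\in\mathbb C^2$ is a Lagrange multiplier, $u=(\psi+u_0)/\lambda$, and
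\[
\ell_3=g_*-(\lambda+\kappa^2/\lambda)\psi,\qquad g_*=g+u_1-\kappa^2u_0/\lambda .
\]
Testing with $\bar v$ shows that there is at most one solution in $H^1(\R)$.

Let $\Phi_q=e^{-q|z|}/(2q)$ and $\Psi=\Phi_\kappa*\Phi_q$. The fundamental matrix of the Stokes resolvent on the line is $\cK=\Phi_qI+\nabla\otimes\nabla\Psi$. With $b(z)=\int_0^{|z|}e^{-\kappa(|z|-s)-qs}ds$, direct computation gives
\[
\Psi=\frac{e^{-\kappa|z|}+\kappa b(z)}{2\kappa q(q+\kappa)},\qquad\partial_z\Psi=-\frac{\operatorname{sgn}(z)\,b(z)}{2(q+\kappa)},\qquad\partial_z^2\Psi=\kappa^2\Psi-\Phi_q .
\]
In particular $\cK_{33}=\kappa^2\Psi$. The matrix $\cK(0)$ is block diagonal. Its vertical entry is $1/m$, and its horizontal block has inverse $B_0=2qI+2k\otimes k/\kappa$. Define
\[
\Theta=m\,\cK e_3=\Big(-\frac{ikq}{\kappa}\operatorname{sgn}(z)\,b(z),\ e^{-\kappa|z|}+\kappa b(z)\Big).
\]
This equals $\Theta_0$ when $q=\kappa$. Put $\tilde v=\cK*(-\nabla\cdot F+\rho v_0)$. Then $v=\tilde v+\cK\ell$, and solving for $\ell$ gives
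\begin{equation}\label{formula}
\psi=\frac{m\tilde v_3(0)+g_*}{D},\qquad v=\tilde v-\cK(z)\big(B_0\tilde v'(0),0\big)+\big(\psi-\tilde v_3(0)\big)\Theta .
\end{equation}

\medskip\noindent\textbf{Step 2. The denominator.} We have
\[
D=\lambda+\frac{2\rho\lambda}\kappa+2q+2\kappa+\frac{\kappa^2}\lambda .
\]
First let $\operatorname{Re}\lambda\ge0$, and let $\kappa\ge\frac14$ be real. Then $|q|^2\simeq\kappa^2+\rho|\lambda|$ and $|\arg q|\le\frac\pi4$. All five terms of $D$ have nonnegative real part, so $\kappa\lesssim|D|$. The first three terms lie in one closed quadrant, so the modulus of their sum is comparable to the sum of their moduli.

If $|\lambda|\ge\kappa$, the last two terms are $O(\kappa)$, and hence the first three are $O(|D|)$. If $|\lambda|\le\kappa$, the first four terms are $O(\kappa)$, and hence the last is $O(|D|)$. In both cases $|D|$ is comparable to the sum of the moduli of all five terms.

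Passing to a general point of $\Sigma$ changes $q^2$, and each of the five terms, by a relative amount $O(c)$. So these comparisons persist for small $c$, and $\operatorname{Re}q\gtrsim|q|$, $\operatorname{Re}\kappa\gtrsim|\kappa|$. The case $\rho=0$ gives the bound for $D_0$. Also $D-D_0=2\rho\lambda/\kappa+2\rho\lambda/(q+\kappa)$. This proves \eqref{Dbound}, and in addition
\[
|m|\lesssim|q|^2/|\kappa|\lesssim|D| .
\]

\medskip\noindent\textbf{Step 3. Bounds on the symbols.} With a new constant $c'>0$, the integral defining $b(z)$ gives $|b(z)|\lesssim|q|^{-1}e^{-c'|\kappa z|}$. Hence $|\Theta|\lesssim e^{-c'|\kappa z|}$. The same bound holds when $q^2$ ranges over the disc $|q^2-\kappa^2|<|\kappa|^2/4$, on which $\Theta$ is holomorphic. The Schwarz lemma gives \eqref{Thetabound}.

Let $\omega=|\kappa|/|q|\lesssim1$ and $P(z)=e^{-c'|qz|}+\omega e^{-c'|\kappa z|}$. Then $\|P\|_{L^r}\lesssim|q|^{-1/r}$ for $1\le r\le\infty$. The formulas for $\Psi$ give
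\[
|q||\cK|+|\nabla\cK|\lesssim P,\qquad|\nabla\cK_{3l}|\lesssim\omega P\quad(l=1,2,3).
\]
Take zero data and $g=0$. By Young's inequality,
\[
\|\tilde v\|_{L^b}\lesssim|q|^{-\theta}\|F\|_{L^a},\qquad|\tilde v(0)|\lesssim|q|^{\frac1a-1}\|F\|_{L^a},\qquad|\tilde v_3(0)|\lesssim\omega|q|^{\frac1a-1}\|F\|_{L^a}.
\]
Insert these bounds in \eqref{formula}. Use $|B_0|\lesssim|q|$, $|m|\lesssim|D|$, $\omega\|\Theta\|_{L^b}\lesssim|q|^{-1/b}$ and $\omega|m|\lesssim|q|$. This gives \eqref{Sbound}. All the expressions are holomorphic on $\Sigma$.

For $k=0$, incompressibility forces $v_3=0$, and $v'$ solves the Dirichlet heat equation on each half-line. Its transform is $\tilde v'-\tilde v'(0)e^{-q|z|}$, where $q^2=\rho\lambda$ and $\tilde v'_i=-\partial_z\Phi_q*F_{i3}$. Young's inequality gives the stated bound.

\medskip\noindent\textbf{Step 4. The free evolution.} Take $F=0$ and $g=0$. For $k\ne0$ put
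\[
d_k=\|v_0(k)\|_{L^2\cap L^\infty}+|u_1(k)|+|k||u_0(k)| .
\]
Regularity of the data gives $\sum|k|d_k<\infty$. Since $\|\cK\|_{L^1}\lesssim|q|^{-2}$ and $\rho|q|^{-2}\lesssim|\lambda|^{-1}$, formula \eqref{formula} gives
\[
\|v\|_{L^2\cap L^\infty}+|\psi|\lesssim|\lambda|^{-1}d_k .
\]
Inverting the Laplace transform, the $k$th modes of $v^\lin$ and $\partial_tu^\lin$ are bounded by $Cd_k$, uniformly in time. The mean of $v^\lin$ evolves by the Dirichlet heat semigroup, which is contractive on $L^2$ and on $L^\infty$. Each mode is continuous in $L^2_z$ by the variational theory, and hence in $L^8_z$ by interpolation. Summation over $k$ gives the asserted regularity.

Finally, $|m\tilde v_3(0)|\lesssim\rho d_k$. Together with \eqref{Ddiff}, which uses only \eqref{Dbound}, this gives
\[
|\psi-g_*/D_0|\lesssim\rho|\lambda|^{-1}d_k .
\]
The function $g_*/D_0$ is the transform of the velocity of the free viscous wave. Inverting and summing over $k$ proves the last assertion.
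\end{proof}

\end{document}
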